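# Trapped solitons, the Korteweg–de Vries rarefaction ramp and resonances

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Korteweg–de Vries (KdV) equation with step up boundary values is studied inside the rarefaction ramp. The initial data are constant to the right of the step. To the left they are restricted only by two spectral conditions: proper eigenvalues are absent with a margin, and at most $N$ half-line eigenvalues lie below a given level. It is proved that the solution equals $x/6t$ plus an explicit term built from Airy functions and at most $2N+1$ resonances, with an error at most $C/t$. Within this class, $C$ does not depend on the size, smoothness or spread of the data, nor on how close the resonances are to the continuous spectrum or to one another. It follows that every pulse trapped in the ramp comes from a narrow resonance. A single trapped soliton is followed until it dissolves, and a second hump is shown to reduce its lifetime to the square root.

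## I. Introduction

The study of solitary waves began with Russell [1] and with Korteweg and de Vries [2], whose equation we write as
$$u_t+6uu_x+u_{xxx}=0. \tag{1}$$
For decaying data it was solved in [3] by the inverse scattering transform (IST). There each soliton corresponds to an eigenvalue of
$$v_{xx}+(u+k^2)v=0. \tag{2}$$

This correspondence is incomplete for the step up boundary values $u\to0$ as $x\to-\infty$ and $u\to c^2$ as $x\to+\infty$. The step opens into a ramp $u\approx x/6t$ on $0<x<6c^2t$. Suppose that a soliton of height $2\kappa_0^2$ starts at a large distance $L$ to its left. If $\kappa_0>c$, it belongs to a proper eigenvalue and crosses the ramp. If $\kappa_0<c$, there is no eigenvalue and the soliton is trapped.

Ablowitz, Luo and Cole [4] attached to a trapped soliton a *pseudo-embedded eigenvalue*, exponentially close to the continuous spectrum. By a formal evaluation of the Gel'fand–Levitan–Marchenko (GLM) kernel they found that it acts as a discrete eigenvalue while the pulse is far to the left of the ramp. They left the analysis of the trapping open. Modulation theory [5,6] gives a formal prediction of the path in the ramp. Mucalica and Pelinovsky [7] identified the pseudo-embedded eigenvalue as a resonance, computed its width for a sech² profile, and observed numerically that the soliton disappears.

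The closest rigorous result that we know is due to Andreiev, Egorova, Lange and Teschl [8]. For a fixed smooth datum with exponential tails they obtained $u=x/6t+O(1/t)$ in the ramp, with the coefficient of $1/t$. That coefficient involves the logarithmic derivative of the reflection coefficient, which is of order $1/\delta$ near a resonance of width $\delta$. Their expansion is therefore not uniform in $L$, and it contains no trapped soliton.

Here we give a formula that is uniform in the data.

* Theorem 1 resolves the solution in the ramp into $x/6t$, an explicit contribution of finitely many resonances, and an error $C/t$. The resonances may be arbitrarily narrow, close together or multiple. No decay is required on the left.
* Theorem 2 is a converse to the result of [4]. If all the widths are at least $\delta$, then $|u-x/6t|\le C/(t\sqrt\delta)$ for $t\ge C\delta^{-3/2}$.
* Theorem 3 describes a single trapped soliton in the ramp and shows that Theorem 2 is sharp. For one hump at distance $L$ the lifetime is of order $e^{3\kappa_0L}$.

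We use the steepest descent method of Deift and Zhou [9], with a phase function and a scalar factorization of the kind used in [8]. Darboux transformations at complex conjugate energies are known from supersymmetric quantum mechanics [10]. Airy determinants with real parameters are known as solutions of the cylindrical KdV equation [11,12]. What is new is a local model that contains all the nearby resonances at once, with bounds that survive every degeneration of their positions.

## II. Scattering theory and resonances

Set
$$y=x-6c^2t,\qquad q=c^2-u,\qquad z=\lambda^2=k^2+c^2 .$$
Then (2) reads $-v''+qv=zv$, and $q_t-6qq_y+q_{yyy}=0$.

### A. Eigenfunctions

We assume that $q(\cdot,0)$ vanishes for $y>0$. On $y\le0$ it is a real locally integrable function or a locally finite measure. Let $\mathcal L$ be the operator $-\partial_y^2+q(\cdot,0)$ on $(-\infty,0)$ with a Dirichlet condition at $0$. Let $v$ be the solution that is square integrable at $-\infty$, and put $m(z)=v'(0+)/v(0)$.

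Fix $\gamma>0$, $\Lambda\ge2\gamma^2$ and an integer $N\ge0$. Our hypotheses are:

**(a)** $\mathcal L$ has no spectrum in $(-\infty,\gamma^2]$, and $m(\gamma^2)\ge\gamma$.

**(b)** The spectrum of $\mathcal L$ below $\Lambda$ consists of at most $N$ eigenvalues.

These eigenvalues are the poles of $m$ below $\Lambda$. If $\mu$ is the spectral measure of $\mathcal L$, then
$$m(z)=m(\gamma^2)+\int\frac{\gamma^2-z}{s-z}\,\frac{d\mu(s)}{s-\gamma^2},\qquad\text{so}\quad \operatorname{Re}m(z)\ge\gamma\ \text{ for }\operatorname{Re}z\le\gamma^2. \tag{3}$$
At $z=0$ the solution $v$ has no zeros on $y\le0$, and it equals $v(0)(1+m(0)y)$ on $y>0$. Hence the operator on the whole line is nonnegative. Thus (a) excludes proper eigenvalues, with a margin.

For example, let $u(\cdot,0)$ be integrable on $x<0$, with no proper eigenvalue and with $m(0)\neq0$. Then (a) and (b) hold for every $\Lambda<c^2$ and all small $\gamma$. The Lieb–Thirring bound [13] allows $N\le\|u(\cdot,0)\|_{L^1(-\infty,0)}/(2\sqrt{c^2-\Lambda})$, however widely the data are spread.

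**Constants.** Throughout Sections II–IV, $C$, $t_0$ and the constants in $O(\cdot)$ depend only on $\gamma,\Lambda,N$. The exceptions are expansions at $z=\infty$, which are taken for a fixed datum and fixed $(x,t)$, and the discussion of particular examples.

### B. Scattering data

For $y>0$ the solution $v$ is proportional to $e^{-i\lambda y}+R(\lambda)e^{i\lambda y}$, where
$$R(\lambda)=\frac{i\lambda+m(\lambda^2)}{i\lambda-m(\lambda^2)}. \tag{4}$$
In the upper half plane $R$ is analytic, $|R|\le1$ and $R(-\bar\lambda)=\overline{R(\lambda)}$ [14]. By (b), formula (4) is meromorphic in $|\lambda|<\sqrt\Lambda$. There $R(-\lambda)=1/R(\lambda)$, and $|R|=1$ on the real diameter. By (3), $R$ has no zeros or poles in $|\lambda|<\gamma$, and $R(0)=-1$.

If $\lambda_j$ is a zero of $R$ in the open first quadrant, we call $z_j=\lambda_j^2$ a *resonance* and $\delta_j=\operatorname{Im}z_j>0$ its *width*. The continued transmission coefficient has a pole at $\bar z_j$. Resonances are counted with multiplicity. For a set $U$, let $U(\epsilon)$ denote its $\epsilon$-neighborhood.

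**Lemma 1.** *Let $d=\gamma^2/(16N+16)$. There is an $h\in[\gamma^2/4,\gamma^2/2]$ such that no resonance lies within distance $d$ of the boundary of*
$$U=\{\gamma^2/4<\operatorname{Re}z<\Lambda-\gamma^2+h,\ \ |\operatorname{Im}z|<h\}.$$
*The resonances $z_1,\dots,z_J$ in $U$ number at most $2N+1$, and*
$$R(\lambda)=-e^{i\vartheta(\lambda)}\frac{P(\lambda)}{P(-\lambda)},\qquad P(\lambda)=\prod_{j=1}^J(\lambda-\lambda_j)(\lambda+\bar\lambda_j). \tag{5}$$
*Here $\vartheta$ is odd and real on the real axis. It is analytic and bounded by $C$ wherever $\lambda^2\in U(d/2)$ or $|\lambda|\le\gamma/2$.*

*Proof.* Suppose that an analytic function is bounded by one in the upper half plane and is unimodular on a real interval. By the Cauchy–Riemann equations its phase is nondecreasing on that interval. This applies to $R$, and to $R$ divided by Blaschke factors formed from its zeros.

Write $R=-e^{i\Theta}$ on $(-\sqrt\Lambda,\sqrt\Lambda)$, with $\Theta(0)=0$. For $\lambda\ne0$ we have $R=-1$ only at poles of $m$. Hence $|\Theta|<2\pi(N+1)$.

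The phase of a Blaschke factor increases along the interval by twice the angle that the interval subtends at its zero. For a zero in $|\lambda|<\sqrt\Lambda$ this increase exceeds $\pi$. Each resonance gives two zeros, $\lambda_j$ and $-\bar\lambda_j$. So at most $2N+1$ resonances lie in $|z|<\Lambda$, a disc that contains $U(d)$.

The $d$-neighborhood of the left side of $U$ lies in the zero-free disc $|z|<\gamma^2$. For the other sides, each resonance excludes an interval of values of $h$ of length at most $2d$. Since $2d(2N+1)<\gamma^2/4$, a suitable $h$ exists.

The function $R(\lambda)P(-\lambda)/P(\lambda)$ now has no zeros or poles in the simply connected domain
$$Q=\{\lambda:\ \lambda^2\in U(d)\}\cup\{|\lambda|<\gamma\}.$$
This defines an odd function $\vartheta$ in $Q$. On the real axis $|\vartheta|\le|\Theta|$. Off the real axis $\operatorname{Im}\vartheta\ne0$, unless $\vartheta\equiv0$. Thus $\vartheta$ fixes $0$ and omits both real rays $|\vartheta|\ge2\pi(N+1)$. The stated subset of $Q$ lies at a uniformly bounded hyperbolic distance from $0$, so the Schwarz–Pick lemma gives the bound. ∎

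## III. IST via GLM and the solution in the ramp

### A. The uniform formula

Let
$$A(s)=\operatorname{Bi}(-s)+i\operatorname{Ai}(-s)=2e^{i\pi/6}\operatorname{Ai}(se^{-i\pi/3}).$$
For $\operatorname{Im}s>0$, the function $A(s+r)$ is square integrable as $r\to+\infty$. Given $s_1,\dots,s_J$ in the upper half plane, define
$$\tau(r)=\det\left[\int_r^\infty A(s_i+r')\overline{A(s_l+r')}\,dr'\right]_{i,l=1}^J,\qquad V(s_1,\dots,s_J)=2(\log\tau)''(0). \tag{6}$$
A value repeated $n$ times contributes the functions $A,A',\dots,A^{(n-1)}$, and $V=0$ if $J=0$. For distinct values, the entries at $r=0$ are
$$\frac{A'(s_i)\overline{A(s_l)}-A(s_i)\overline{A'(s_l)}}{s_i-\bar s_l}.$$

We work in the sector
$$\gamma^2\le\xi\le\Lambda-\gamma^2,\qquad \xi=c^2-\frac{x}{6t}. \tag{7}$$
For the integrable data of Section II A, these sectors exhaust the open ramp. Put $T=(6t)^{1/3}$ and $p=(\xi-z)^{1/2}$, with $\operatorname{Re}p>0$ off $[\xi,\infty)$. Define
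$$g(z)=\Big(\frac12-\frac{\vartheta(\sqrt z)}{\pi}\Big)\frac{\operatorname{artanh}(p/\sqrt\xi)}{p}-\frac1{2\pi}\int_0^\xi\frac{\vartheta(\sqrt s)-\vartheta(\sqrt z)}{(s-z)\sqrt{\xi-s}}\,ds. \tag{8}$$
This expression is even in $p$. By Lemma 1, $g$ is analytic and bounded by $C$ in $U(d/4)$, and it is real on the real axis.

**Theorem 1.** *For every datum satisfying (a) and (b), all $t\ge t_0$ and all $x$ in the sector (7),*
$$\left|u(x,t)-\frac{x}{6t}-\frac{1}{T^2}V(s_1,\dots,s_J)\right|\le\frac Ct,\qquad s_j=\frac{x-6(c^2-z_j)t-g(z_j)}{T}. \tag{9}$$
*Moreover $\operatorname{Im}s_j=T^2\delta_j(1+O(1/t))$. The constants $C$ and $t_0$ depend only on $\gamma,\Lambda,N$.*

The rest of this section is the proof.

### B. Eigenfunctions for $t>0$

We use the following theorem of Grudsky, Remling and Rybkin [14]. Let $q(\cdot,0)\in H^{-1}_{\rm loc}$ be real, vanish on $y>0$, and give a nonnegative Schrödinger operator. Then the KdV solution, defined as a limit of classical solutions, is
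$$q=-2\partial_y^2\log\det(1+\mathbb H),\qquad t>0 .$$
Here $\mathbb H$ is the Hankel operator with symbol $Re^{2i\theta}$, where $\theta=\lambda y+4\lambda^3t$, and $\|\mathbb H\|<1$.

On $L^2(0,\infty)$ the kernel of $\mathbb H$ is $\Omega(2y+r+r')$, where
$$\Omega(s)=\frac1{2\pi}\int_\Gamma R(\lambda)e^{8i\lambda^3t+i\lambda s}\,d\lambda$$
and $\Gamma$ is any horizontal line in the upper half plane. Thus $\Omega$ and its derivatives decay faster than every exponential as $s\to+\infty$.

Let $K$ solve the GLM equation
$$K(y,s)+\Omega(y+s)+\int_y^\infty K(y,r)\Omega(r+s)\,dr=0 .$$
By the classical GLM theory [15],
$$\psi(\lambda)=e^{i\theta}F(\lambda),\qquad F(\lambda)=1+\int_y^\infty K(y,s)e^{i\lambda(s-y)}ds,$$
solves $-\psi''+q\psi=\lambda^2\psi$. It is entire in $\lambda$. Inserting the GLM equation into the formula for $F$ gives, for $\lambda$ below $\Gamma$,
$$F(-\lambda)=1+\frac1{2\pi i}\int_\Gamma\frac{R(\lambda')e^{2i\theta(\lambda')}F(\lambda')}{\lambda'-\lambda}\,d\lambda'. \tag{10}$$
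The ends of $\Gamma$ may be bent to the directions $\pi/6$ and $5\pi/6$. By the Plemelj formula, above $\Gamma$ the right side of (10) equals $e^{i\theta}[\psi(-\lambda)+R\psi(\lambda)]$.

For $z\notin[0,\infty)$ take $\operatorname{Im}\lambda>0$ and set $w=-i\lambda$. A bold letter denotes the column formed by a function and its $y$-derivative. Let $\mathcal S=\{|\arg(z-\xi)|<\pi/3\}$ and define
$$Y=\Big(\boldsymbol\psi(\lambda),\frac{\boldsymbol\psi(-\lambda)+R\boldsymbol\psi(\lambda)}{2w}\Big)\ \text{ outside }\mathcal S,\qquad Y=\Big(\boldsymbol\psi(\lambda),\frac{\boldsymbol\psi(-\lambda)}{2w}\Big)\ \text{ in }\mathcal S .$$
Since $R(0)=-1$, $Y$ is bounded at $z=0$. By (10) and its $y$-derivative, uniformly as $z\to\infty$,
$$Y\operatorname{diag}(e^{-i\theta},e^{i\theta})=\begin{pmatrix}1&1/(2w)\\-w&1/2\end{pmatrix}\quad\text{up to a factor }1+O(1/w)\text{ in each entry.} \tag{11}$$

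Write $F\sim1+F_1/\lambda+F_2/\lambda^2+\cdots$. The equation $F''+2i\lambda F'=qF$ gives $2F_2-F_1^2=q/2$. The right side of (10) has the same asymptotic series on both sides of $\Gamma$. Therefore
$$2w\,Y_{11}Y_{12}=1+\frac{q}{2z}+O(z^{-2}),\qquad z\to-\infty. \tag{12}$$

### C. The Airy model

Let $\tilde q$ be a smooth real potential that is in the limit point case at $+\infty$. Let $\chi$ be a nonzero solution at an energy $Z_0$, $\operatorname{Im}Z_0>0$, that is square integrable at $+\infty$. Put
$$I=\int_y^\infty|\chi|^2,\qquad \rho=\frac{|\chi|^2}{I},\qquad M=\frac{\chi'}{\chi},\qquad n=\rho\operatorname{Re}M .$$
Then
$$\rho\operatorname{Im}M=\operatorname{Im}Z_0,\qquad \rho'=2n+\rho^2. \tag{13}$$
With $e=Z-\operatorname{Re}Z_0$, define
$$D_0(Z)=\begin{pmatrix}e+n&-\rho\\ \rho(e+n)+\rho|M|^2&e-n-\rho^2\end{pmatrix}. \tag{14}$$
By (13), $\det D_0=(Z-Z_0)(Z-\bar Z_0)$ and $D_0(Z_0)\boldsymbol\chi=0$. Differentiation, with (13) and the equation for $\chi$, shows that $D_0$ maps solution columns for $\tilde q$ at energy $Z$ to solution columns for
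$$\tilde q+4n+2\rho^2=\tilde q-2(\log I)''. \tag{15}$$

Suppose $|\tilde q-Z_0|\le\beta^2$ on $[y,y+1/\beta]$. Since $|\chi''|\le\beta^2|\chi|$ there, interpolation gives $\beta^2|\chi(y)|^2+|\chi'(y)|^2\le C\beta^3I(y)$. Hence
$$\rho\le C\beta,\qquad |n|\le C\beta^2,\qquad \rho|M|^2\le C\beta^3. \tag{16}$$
These bounds need no lower bound on $\operatorname{Im}Z_0$. This is the source of the uniformity in Theorem 1.

Now fix $(x,t)$ and set
$$Z(z)=z-\frac{g(z)}{6t},\qquad Z_j=Z(z_j).$$
Since $U$ is convex and $|g'|\le C$ on it, $Z$ is injective on $\bar U$ for $t\ge t_0$. Also $\operatorname{Im}Z=(1+O(1/t))\operatorname{Im}z$. We have $s_j=y/T+T^2Z_j$, which proves the claim about $\operatorname{Im}s_j$.

The potential $q_0(y)=-y/6t$ has the solutions
$$A^\pm(Z)=\sqrt{\pi T}\,\big(\operatorname{Bi}(\zeta)\pm i\operatorname{Ai}(\zeta)\big),\qquad \zeta=-y/T-T^2Z,$$
with $\det(\mathbf A^+,\mathbf A^-)=-2i$. Keeping the numbers $Z_j$ fixed, we apply (14) $J$ times, starting from $\chi_0=A^+$. At step $j$ the seed is $\chi_{j-1}(Z_j)$. It produces $I_j$, a matrix $D_j$, a potential $q_j$, and
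$$\boldsymbol\chi_j(Z)=\frac{D_j(Z)\boldsymbol\chi_{j-1}(Z)}{Z-Z_j},$$
which is entire in $Z$.

We check that this recursion is well defined.

* The Wronskian of $\chi_j(Z)$ and $\overline{\chi_j(\bar Z)}$ stays equal to $-2i$. So no seed vanishes identically.
* By (15), (16) and induction, $|q_j(y)|\le C(1+|y|/t)$. So each $q_j$ is in the limit point case.
* The seeds are square integrable, as we now show.

For a seed $\chi$, let $\mathcal Tf=f-\chi I^{-1}\int_y^\infty\bar\chi f$. Both sides of the identity
$$\int_y^\infty\mathcal Tf_1\,\overline{\mathcal Tf_2}=\int_y^\infty f_1\bar f_2-\frac1I\int_y^\infty f_1\bar\chi\int_y^\infty\chi\bar f_2 \tag{17}$$
have the same derivative, and the right side tends to zero as $y\to+\infty$. So (17) holds, and $\mathcal T$ preserves square integrability. Green's formula gives, at step $j$,
$$\mathcal T\chi_{j-1}(Z)=\frac{Z-Z_j}{Z-\bar Z_j}\,\chi_j(Z),\qquad\operatorname{Im}Z>0 .$$
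Hence $\chi_j(Z)$ is square integrable at $+\infty$. At $Z=Z_j$ this follows from Cauchy's formula.

Identity (17) is a Schur complement formula. It shows that $I_1\cdots I_J$ is a constant multiple of the Gram determinant in (6), also when values are repeated. Therefore, at the chosen point,
$$c^2-q_J=\frac{x}{6t}+\frac{1}{T^2}V(s_1,\dots,s_J). \tag{18}$$

From now on everything is evaluated at that point, where $q_0=\xi$. By (16), the coefficients of the matrix polynomial $D=D_J\cdots D_1$ are real and bounded by $C$. It remains to prove that $q=q_J+O(1/t)$.

### D. Comparison of the two sets of eigenfunctions

Let $\nu$ be the principal square root of $z$, and write $\vartheta=\vartheta(\nu)$. Define
$$E(z)=(\sqrt\xi+p)^{1/2}\exp\Big(-\frac{p}{2\pi}\int_0^\xi\frac{\vartheta(\sqrt s)\,ds}{(s-z)\sqrt{\xi-s}}\Big).$$
Its boundary values from above and below satisfy $E_+=e^{-i\vartheta}E_-$ on $(0,\xi)$ and $E_+E_-=\nu$ on $(\xi,\infty)$. At infinity $E=p^{1/2}(1+O(1/w))$. Outside $U$ we have $|p|\ge\gamma/2$. Lemma 1 and $\vartheta(0)=0$ then show that $|E|$ is uniformly comparable to $|p|^{1/2}$ there.

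For $z\in\bar U$ with $\pm\operatorname{Im}z>0$,
$$\int_0^\xi\frac{ds}{(s-z)\sqrt{\xi-s}}=\frac{2\operatorname{artanh}(p/\sqrt\xi)\pm i\pi}{p}.$$
Combining this with (8) gives
$$E=\nu^{1/2}e^{\mp i\vartheta/2}e^{pg}. \tag{19}$$

Outside $U$ we set $X=Y\mathcal O^{-1}$, where
$$\mathcal O=D(z)\,\mathcal N\operatorname{diag}\Big(\frac{Ee^{4tp^3}}{P(\lambda)},\frac{e^{-4tp^3}}{E\,P(-\lambda)}\Big),\qquad \mathcal N=p^{-1/2}\begin{pmatrix}1&1/2\\-p&p/2\end{pmatrix}.$$
Note that
$$P(\lambda)P(-\lambda)=\Delta(z):=\prod_j(z-z_j)(z-\bar z_j).$$
The zeros of $\Delta$ and of $\det D$ lie in $U$, at distance at least $d/2$ from $\partial U$.

Inside $U$ we set
$$X=(\Psi^+,\Psi^-)\big[D(Z)(\mathbf A^+,\mathbf A^-)\big]^{-1},\qquad \Psi^\pm=\nu^{-1/2}e^{\pm i\vartheta/2}P(\pm\nu)\,\boldsymbol\psi(\pm\nu),$$
with $Z=Z(z)$. The first columns of both matrices are divisible by $\prod(z-z_j)$. Their second columns are divisible by $\prod(z-\bar z_j)$. Once these factors are removed, the matrix in brackets has determinant $-2i\det D(Z(z))/\Delta(z)$, which does not vanish. Hence $X$ is analytic in $U$. Also $X(\bar z)=\overline{X(z)}$.

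**Jump on $\partial U$.** By symmetry take $\operatorname{Im}z>0$. From (5),
$$Y=X_{\rm in}D(Z)(\mathbf A^+,\mathbf B)\operatorname{diag}\Big(\frac{\nu^{1/2}e^{-i\vartheta/2}}{P(\lambda)},\frac{\nu^{-1/2}e^{i\vartheta/2}}{P(-\lambda)}\Big),$$
where $B=(A^+-A^-)/2i$ outside $\mathcal S$ and $B=-A^-/2i$ in $\mathcal S$. After division by $\sqrt{\pi T}$, the function $A^+$ and the two forms of $B$ are
$$2e^{i\pi/6}\operatorname{Ai}(\zeta e^{2\pi i/3}),\qquad \operatorname{Ai}(\zeta),\qquad e^{i\pi/3}\operatorname{Ai}(\zeta e^{4\pi i/3}).$$
Here $\zeta=T^2(p^2+g/6t)$ and $-\pi\le\arg\zeta\le0$. Where it is used, each Airy function has an argument of phase at most $2\pi/3+O(1/t)$ in modulus. On $\partial U$,
$$\tfrac23\zeta^{3/2}=4tp^3+pg+O(1/t).$$
The standard expansions of $\operatorname{Ai}$ and $\operatorname{Ai}'$ [16] thus give
$$(\mathbf A^+,\mathbf B)=\mathcal N\,(1+O(1/t))\operatorname{diag}(e^{4tp^3+pg},e^{-4tp^3-pg}).$$
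Moreover $D(Z)=D(z)+O(1/t)$, and $D(z)^{\pm1}$ and $\mathcal N^{\pm1}$ are bounded on $\partial U$. With (19) we obtain
$$X_{\rm out}=X_{\rm in}(1+O(1/t)).$$

**Jumps outside $U$.** There are three cases.

1. On the real axis to the right of $U$, both $Y$ and $\mathcal O$ have the jump matrix $\begin{pmatrix}0&-1/(2i\nu)\\2i\nu&0\end{pmatrix}$. So $X$ has no jump there.

2. On $(0,\gamma^2/4)$, $Y$ has the jump matrix $\begin{pmatrix}-1/R&0\\2i\nu&-R\end{pmatrix}$, where $R=R(\nu)$. By (5), $\mathcal O$ has the jump matrix $\operatorname{diag}(-1/R,-R)$. The remaining entry is multiplied by $e^{-8tp^3}$, with $p\ge\gamma/2$. So the jump of $X$ is exponentially close to the identity.

3. On the two rays $\partial\mathcal S$, the jump of $Y$ is unipotent with upper entry $R/2w$. There $|R|\le1$ and $p^3=-|p|^3$. So the jump of $X$ is $1+O(|z|^Ce^{-8t|p|^3})$.

Thus the jump matrix of $X$ differs from the identity by $O(1/t)$ in $L^1\cap L^\infty$. The matrix $X$ is bounded near $0$ and near the vertices of the contour.

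**Behavior at infinity.** Each $D_j$ multiplies the entries of a column $(1,\mp w)^{\mathsf T}$ by $z(1+O(1/w))$. Also $4tp^3=i\theta+O(1/w)$. Hence $\mathcal O$ satisfies (11) as well. It follows that $X$ is bounded, and that its first row tends to $(1,0)$ and $X_{22}\to1$.

Subtracting the Cauchy integral of the jump and applying Liouville's theorem, we find that $X$ has a limit $X_\infty$. This limit is lower triangular with unit diagonal. So $X_\infty^{-1}X$ solves a normalized Riemann–Hilbert problem and has the same first row as $X$.

The contour consists of a bounded number of segments and rays, so its Cauchy operators are uniformly bounded on $L^2$. The standard small norm estimate [17] gives, as $z\to-\infty$,
$$X_{11}=1+\frac{\alpha_1}{z}+o(1/z),\qquad X_{12}=\frac{\alpha_2}{z}+o(1/z),\qquad|\alpha_1|+|\alpha_2|\le\frac Ct. \tag{20}$$

**Recovery of $q$.** Define symmetric matrices by
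$$G^{(0)}=\frac wp\operatorname{diag}(1,-p^2),\qquad G^{(j)}=\frac{D_jG^{(j-1)}D_j^{\mathsf T}}{\det D_j}.$$
From (14) and (15), by induction on $j$,
$$G^{(j)}_{11}=1+\frac{q_j}{2z}+O(z^{-2}),\qquad G^{(j)}_{12}=O(1/z),\qquad G^{(j)}_{22}=z+O(1).$$
Indeed, the coefficient of $1/z$ in $G_{11}$ increases by $2n+\rho^2$, and the two leading terms in $G_{12}$ cancel.

Since $Y=X\mathcal O$,
$$2wY_{11}Y_{12}=\frac{\det D(z)}{\Delta(z)}\,(X_{11},X_{12})\,G^{(J)}(X_{11},X_{12})^{\mathsf T}.$$
Comparing the coefficients of $1/z$ by means of (12) and (20), we get
$$\frac q2=\frac{q_J}2+2\alpha_1+\alpha_2^2+2\sum_j\operatorname{Re}(z_j-Z_j)=\frac{q_J}{2}+O(1/t).$$
Together with (18), this proves Theorem 1. ∎

## IV. Trapped solitons and their lifetime

The estimates for $V$ used in this section are proved in Appendix B. All statements refer to the sector (7) and to $t\ge t_0$.

**Theorem 2.** *Suppose that every resonance in $U$ has width at least $\delta$, where $0<\delta\le\gamma^2$. Then*
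$$\Big|u(x,t)-\frac x{6t}\Big|\le\frac{C}{t\sqrt\delta}\qquad\text{for }t\ge C\delta^{-3/2}.$$

*Proof.* We have $\operatorname{Im}s_j\ge T^2\delta/2$. Apply Lemma 3 in (9). ∎

In particular, a pulse that rises more than $Ct^{-2/3}$ above the ramp at time $t$ requires a resonance of width at most $Ct^{-2/3}$.

**Theorem 3.** *Let $J=1$. Write $z_1=c^2-\kappa_1^2+i\delta$ with $\kappa_1^2$ real, and put $t_*=\delta^{-3/2}/6$. There is an $\epsilon_0>0$, depending only on $\gamma,\Lambda,N$, for which the following holds.*

*(i) For $t\le\epsilon_0t_*$, let $\eta$ be the larger positive root of*
$$8t\eta^3=\log(2\eta^2/\delta). \tag{21}$$
*If $\eta^2\le\Lambda$, then*
$$u=\frac{x}{6t}+2\eta^2\operatorname{sech}^2\Big[\eta\big(x-6(\kappa_1^2-\eta^2)t-\operatorname{Re}g(z_1)\big)\Big]+O\Big(\frac1{t\eta}\Big). \tag{22}$$

*(ii) For $t\ge t_*/\epsilon_0$,*
$$u=\frac x{6t}+\frac{1+O(t_*/t)}{3t}\left|\operatorname{Im}\Big(\frac{x}{6t}-\kappa_1^2+i\delta\Big)^{-1/2}\right|+O\Big(\frac1t\Big). \tag{23}$$

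*Proof.* Put $\sigma=\operatorname{Im}s_1=(t/t_*)^{2/3}(1+O(1/t))$.

For (i), let $\ell=T^2\eta^2$. Then (21) gives $\frac43\ell^{3/2}=\log(2\ell/\sigma)+O(1/t)$. Since $\eta^2\le\Lambda$, we have $1/t=O(\ell^{-3/2})$. Lemma 4 and (9) now give (22).

For (ii), use Lemma 2 in (9). It remains to remove $g$ from $s_1$. The function $-\operatorname{Im}s^{-1/2}$ has logarithmic derivative $O(1/\sigma)$ in every direction. Removing $g$ therefore changes it by a relative amount $O(1/(T\sigma))=O(t_*/t)$. ∎

The condition $\eta^2\le\Lambda$ holds once the pulse has entered the sector. The error in (22) is smaller than the height $2\eta^2$ by a factor of order $1/\log(2\eta^2/\delta)$.

For $t$ of order $t_*$, formula (9) applies with $\operatorname{Im}s_1$ of order one, and it describes the loss of the sech² shape. After that the pulse is the bump (23), with width of order $\delta t$ and height of order $1/(t\sqrt\delta)$. So $t_*$ is the lifetime of the soliton. For small $\delta$, (23) also shows that the bound in Theorem 2 is sharp.

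**One hump.** Appendix A treats the delta, box and truncated sech² data of [4], with one bound state $\kappa_0<c$ at distance $L$ from the step. There $J=1$ and $\delta$ is of order $e^{-2\kappa_0L}$. Hence $t_*$ is of order $e^{3\kappa_0L}$, and (21) becomes
$$8t\eta^3=2\kappa_0L+\log\eta^2+O(1).$$

When $\log t=o(L)$ this gives $\eta\sim\kappa_0(t_1/t)^{1/3}$, with $t_1=L/4\kappa_0^2$. This is the law that follows from modulation theory [5,6], and (22) proves it in this range.

The law fails on longer time scales. At $t=e^{\beta L}$ with $0<\beta<3\kappa_0$, the ratio of the true height to the predicted height tends to $(1-\beta/3\kappa_0)^{2/3}$ as $L\to\infty$.

**Two humps.** A delta hump alone at distance $2L$ produces a soliton with lifetime of order $e^{6\kappa_0L}$. Add an identical hump at distance $L$. By Appendix A there are then two resonances, and both have widths of order $e^{-2\kappa_0L}$. Theorem 2 gives
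$$|u-x/6t|\le CK^{-1/3}t^{-2/3}\qquad\text{for }t\ge Ke^{3\kappa_0L},\quad K\ge C .$$
For fixed large $K$ and $L\to\infty$, the rear soliton alone would still have a height of order $L^{2/3}t^{-2/3}$ at $t=Ke^{3\kappa_0L}$. Thus the added hump reduces its lifetime to at most the order of the square root.

### Conclusion

Inside the ramp, the whole deviation from $x/6t$ above the level $C/t$ is carried by finitely many resonances, through formula (9). This holds uniformly over all data satisfying (a) and (b). A pseudo-embedded eigenvalue of width $\delta$ acts as a soliton until a time of order $\delta^{-3/2}$, and its remnant is given by (23).

We have not treated the two edges of the ramp, data with proper eigenvalues, or the step down case. For several resonances, (9) and Theorem 2 hold without restriction, but the reduction to a sech² pulse is proved here only for $J=1$.

## Appendix A: Examples of scattering data

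Let $0<\kappa_0<c$ and $\lambda_0=\sqrt{c^2-\kappa_0^2}$. Choose $\Lambda<c^2$ and $\gamma$ with $\gamma^2<\lambda_0^2<\Lambda-\gamma^2$. Put
$$\kappa=\sqrt{c^2-z},\qquad \omega=\frac{\kappa-i\lambda}{\kappa+i\lambda}.$$
At $\kappa=\kappa_0$ we have $\operatorname{Im}\omega_0=-2\kappa_0\lambda_0/c^2$. By (4), resonances are roots of $m=-i\lambda$. All limits below are taken as $L\to\infty$.

### 1. Delta and box potentials

Take any compactly supported hump whose only bound state is $-\kappa_0^2$, and place it at $x=-L$. Between the hump and the step,
$$v=\mathsf a(\kappa)e^{\kappa(x+L)}+\mathsf b(\kappa)e^{-\kappa(x+L)}.$$
The only zero of $\mathsf a$ in $\operatorname{Re}\kappa>0$ is $\kappa_0$, and it is simple. The number $n_0=\mathsf b(\kappa_0)/\mathsf a'(\kappa_0)>0$ is the norming constant.

By the min–max principle, (b) holds with $N=1$, and $\mathcal L\ge\lambda_0^2$. Also $m(\gamma^2)\to\sqrt{c^2-\gamma^2}>\gamma$. So (a) holds for large $L$.

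The resonance equation is $\mathsf a=\omega\mathsf be^{-2\kappa L}$. By Rouché's theorem it has exactly one root in $U$, namely $\kappa=\kappa_0+n_0\omega_0e^{-2\kappa_0L}(1+o(1))$. Therefore
$$\delta=\frac{4\kappa_0^2\lambda_0n_0}{c^2}\,e^{-2\kappa_0L}(1+o(1)). \tag{A1}$$
For a delta function of mass $2\kappa_0$ we have $n_0=\kappa_0$.

### 2. Soliton potential

For $u(x,0)=2\kappa_0^2\operatorname{sech}^2\kappa_0(x+L)$ on $x<0$,
$$m=\kappa-\frac{\kappa_0^2\operatorname{sech}^2\kappa_0L}{\kappa-\kappa_0\tanh\kappa_0L}.$$
Again (a) and (b) hold with $N=1$. The resonance equation is
$$(\kappa+i\lambda)(\kappa-\kappa_0\tanh\kappa_0L)=\kappa_0^2\operatorname{sech}^2\kappa_0L .$$
It has one root in $U$, and (A1) holds with $n_0=2\kappa_0$. This agrees with the width found in [7].

### 3. Two delta potentials

Place masses $2\kappa_0$ at $x=-L$ and $x=-2L$, and put $\varepsilon=\kappa-\kappa_0$. The jump conditions give $m=\kappa(\mathsf a-\mathsf b)/(\mathsf a+\mathsf b)$, where now
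$$\kappa^2\mathsf a=\varepsilon^2-\kappa_0^2e^{-2\kappa L},\qquad \kappa^2\mathsf b=\kappa_0e^{-2\kappa L}\big(\varepsilon+(\kappa+\kappa_0)e^{-2\kappa L}\big).$$
Hypothesis (b) holds with $N=2$, because the perturbation has rank two. Hypothesis (a) holds for large $L$, because $\mathsf a\to(1-\kappa_0/\kappa)^2$ and $\mathsf b\to0$ uniformly for $\kappa\ge\sqrt{c^2-\gamma^2}$.

The resonance equation $\mathsf a=\omega\mathsf b$ reads
$$\varepsilon=\pm\kappa_0e^{-\kappa L}\Big[1+\frac{\omega}{\kappa_0}\big(\varepsilon+(\kappa+\kappa_0)e^{-2\kappa L}\big)\Big]^{1/2}.$$
By Rouché's theorem each sign gives one root, and there are no others in $U$. One iteration gives
$$\varepsilon=\pm\kappa_0e^{-\kappa_0L}+\kappa_0\Big(\frac{\omega_0}2-\kappa_0L\Big)e^{-2\kappa_0L}+O(L^2e^{-3\kappa_0L}).$$
Both widths are therefore $2\kappa_0^3\lambda_0c^{-2}e^{-2\kappa_0L}(1+o(1))$.

## Appendix B: Estimates for the profile $V$

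We use the recursion of Section III C in scaled form. The equation is $f''+(r+V_{j-1}(r)+s_j)f=0$, with $V_0=0$. By (15), $V_j=V_{j-1}-2\rho'$, and $V=V_J(0)$.

A subscript $0$ refers to the seed $A$ itself. Thus $M_0=A'/A$, and by (13) $\rho_0=\sigma/\operatorname{Im}M_0$, where $\sigma=\operatorname{Im}s$. In the closed upper half plane $A$ has no zeros and $\operatorname{Im}M_0>0$. There we have the differentiable expansion [16]
$$M_0=i\sqrt s-\frac1{4s}+O(|s|^{-5/2}). \tag{B1}$$

**Lemma 2.** *As $\sigma\to\infty$, uniformly in $\operatorname{Re}s$,*
$$V(s)=-2\operatorname{Im}s^{-1/2}\,\big(1+O(\sigma^{-3/2})\big),\qquad |\rho_0'|\le C\sigma^{-3/2}\rho_0^2 .$$

*Proof.* Since $\sigma=2\operatorname{Re}\sqrt s\operatorname{Im}\sqrt s$, we have $\operatorname{Re}\sqrt s\ge\sigma/(2|s|^{1/2})$. Then (B1) gives
$$\operatorname{Im}M_0=\operatorname{Re}\sqrt s,\qquad \operatorname{Im}M_0'=\frac{\operatorname{Re}\sqrt s}{2|s|},$$
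each up to a factor $1+O(\sigma^{-3/2})$. Up to such a factor,
$$\rho_0=2\operatorname{Im}\sqrt s,\qquad \rho_0'=-\frac{\sigma\operatorname{Im}M_0'}{(\operatorname{Im}M_0)^2}=-\frac{\operatorname{Im}\sqrt s}{|s|}=\operatorname{Im}s^{-1/2}.$$
Finally $|s|\operatorname{Im}\sqrt s\ge\sigma^{3/2}/2$, which gives the second claim. ∎

**Lemma 3.** *There is a constant $C_J$ such that, if all $\operatorname{Im}s_j\ge\sigma\ge C_J$, then $\sup_r|V_J(r)|\le C_J\sigma^{-1/2}$.*

*Proof.* Assume inductively that $|V_{j-1}|\le W=C\sigma^{-1/2}$. We may suppose that $W\le\sigma/2$. Let $\chi$ be the seed at step $j$, and compare it with $\chi_0=A(s_j+r)$. Green's formula and the Cauchy–Schwarz inequality give
$$|M-M_0|=\frac{\big|\int_r^\infty V_{j-1}\chi\chi_0\big|}{|\chi\chi_0|}\le\frac{W}{\sqrt{\rho\rho_0}} .$$
Taking imaginary parts and using (13), we get $|\sqrt{\rho/\rho_0}-\sqrt{\rho_0/\rho}|\le1/2$. So $\rho/\rho_0\in[1/2,2]$, and $|M-M_0|\le2W/\rho_0$.

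Let $f=1/\rho-1/\rho_0$. By (13),
$$(|\chi_0|^2f)'=-\frac{2|\chi_0|^2\operatorname{Re}(M-M_0)}{\rho}.$$
Also $|\chi_0|^2|f|\le I_0$, which tends to zero at $+\infty$. Hence $|\chi_0|^2|f|\le8W\int_r^\infty I_0/\rho_0$.

By Lemma 2, $|\rho_0'|\le\rho_0^2/4$. This gives $(I_0/\rho_0^2)'\le-I_0/(2\rho_0)$, so the last integral is at most $2I_0/\rho_0^2$. Therefore $|f|\le16W/\rho_0^3$, and $|\rho-\rho_0|\le32W/\rho_0$.

Using (13) once more,
$$\rho'-\rho_0'=2\rho\operatorname{Re}(M-M_0)+(\rho-\rho_0)\Big(\frac{\rho_0'}{\rho_0}+\rho\Big)=O(W).$$
Lemma 2 gives $|\rho_0'|\le C\sigma^{-1/2}$, and the induction is complete. ∎

**Lemma 4.** *Let $\ell$ be large, and suppose that $\frac43\ell^{3/2}=\log(2\ell/\sigma)+O(\ell^{-3/2})$. Then, uniformly for real $r$,*
$$V(r+i\sigma)=2\ell\operatorname{sech}^2\big[\sqrt\ell\,(r+\ell)\big]+O(\ell^{-1/2}).$$

*Proof.* Note that $\sigma$ is exponentially small in $\ell^{3/2}$. Put $H(r)=|A(r+i\sigma)|^2$ and $I(r)=\int_r^\infty H$. On the real axis $\operatorname{Im}(\bar AA')=1/\pi$. So (13) gives $I(0)=(1+O(\sigma))/(\pi\sigma)$.

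For $r\ge0$, (B1) gives $|V|=2\sigma|\operatorname{Im}M_0'|/(\operatorname{Im}M_0)^2\le C\sigma$. For $-\ell/2\le r\le0$, the quantities $I'/I$ and $I''/I$ are exponentially small in $\ell^{3/2}$. In both ranges the sech² term is exponentially small as well.

For $r\le-\ell/2$, write $I=I(0)(1+e^{\Phi})$. The Airy expansions give
$$H=\frac{e^{\frac43|r|^{3/2}}}{\pi|r|^{1/2}}\big(1+O(|r|^{-3/2}+\sigma^2)\big),\qquad \frac{H'}{H}=-2|r|^{1/2}+O(|r|^{-1}).$$
An integration by parts gives $\int_r^0H=\frac12|r|^{-1/2}H\,(1+O(|r|^{-3/2}))$. Consequently
$$\Phi(-\ell)=O(\ell^{-3/2}),\qquad \Phi'=-2|r|^{1/2}+O(|r|^{-1}),\qquad \Phi''=\Phi'\Big(\frac{H'}{H}-\Phi'\Big)=O(\ell^{-1/2}).$$
With $\varphi=\sqrt\ell\,(r+\ell)$, these estimates imply
$$\Phi=-2\varphi+O\big((1+\varphi^2)\ell^{-3/2}\big),\qquad \Phi'^2=4\ell+O\big((1+|\varphi|)\ell^{-1/2}\big),\qquad|\Phi|\ge|\varphi|-1 .$$
Insert them into
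$$V=\frac{2\Phi''e^\Phi}{1+e^\Phi}+\frac{\Phi'^2}{2}\operatorname{sech}^2\frac\Phi2 .$$
The exponential decay of $\operatorname{sech}^2$ absorbs the powers of $\varphi$, and the claim follows. ∎
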